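\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\kh}{\hat{\mathbf k}}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A_\epsilon}

\begin{document}

\title{Sound velocity from nuclear resonant inelastic x-ray scattering\\ by inequivalent nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The determination of sound velocities by nuclear resonant inelastic x-ray scattering assumes that the low-energy modes are plane waves and that all resonant nuclei are equivalent. Both assumptions are removed for stable harmonic solids with short-range forces. Every individual atom is shown to obey the Debye law with the relaxed elastic constants. The low-energy limit of the standard data analysis is then derived to all multiphonon orders. It exceeds the Debye level by a term that is zero only for equivalent nuclei, so the extracted velocity is a lower bound. For crystals, an upper bound is obtained from the same spectrum. The bias can be arbitrarily large, but it vanishes on cooling. The modifications needed for powders are given.
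\end{abstract}

\maketitle

Sound velocities carry much of what is known about the elasticity of matter under extreme conditions. Models of the Earth's core, for instance, are tested by comparing seismic velocities with laboratory values for iron alloys, and differences of a few percent matter. Many of these values come from nuclear resonant inelastic x-ray scattering (NRIXS). In this paper we determine what velocity such an experiment returns when the resonant nuclei are not all equivalent.

NRIXS records the vibrational spectrum of one isotope.~\cite{Seto,Sturhahn95} A partial phonon density of states (PDOS) is extracted from it by the Fourier-logarithm method.~\cite{JS,KCR,PHOENIX} Hu \emph{et al.}~\cite{Hu} related the low-energy PDOS to the Debye velocity of the whole sample, extending formulas given for crystals~\cite{KCR} and proteins.~\cite{Achterhold} Later work has refined the extrapolation to zero energy~\cite{SJ,SciPhon,Morrison} and examined elastic anisotropy.~\cite{Bosak,Buchen}

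Two assumptions have stayed in place. The first is that the low modes are plane waves. For disordered solids, Ref.~\onlinecite{Hu} supports it by an approximation that omits the nonaffine relaxation of the atoms.~\cite{LM} The second is that all resonant nuclei have the same PDOS along the beam, without which the Fourier logarithm is inexact. This fails for minerals with several iron sites, for alloys and glasses, and for powders with anisotropic sites. The difficulty is noted in Ref.~\onlinecite{Hu}. Rykov~\cite{Rykov} compared the true and apparent PDOS of anisotropic powders, and a related non-Gaussian effect is familiar in neutron scattering.~\cite{Zorn} To our knowledge, neither the sign of the resulting error in the velocity nor a bound on it has been established. We will remove the first assumption and then use the outcome to remove the second.

Consider an infinite solid with atoms of mass $m_\mu$ at positions $\br_\mu$. The masses lie between two positive constants, the atoms keep a minimum distance, and every point of space is within a fixed distance $d$ of an atom. For a displacement field $\bu$, let $(\nabla\bu)_\mu$ be the list of differences $\bu_\nu-\bu_\mu$ with $|\br_\nu-\br_\mu|\le r_c$, where $r_c\ge4d$ bounds the range of the forces. The potential energy is $\B(\bu,\bu)/2$, with
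\begin{equation}
\B(\bu,\bv)=\sum_\mu(\nabla\bu)_\mu\cdot K_\mu(\nabla\bv)_\mu
=\sum_\mu\bv_\mu\cdot(\Phi\bu)_\mu .
\end{equation}
The matrices $K_\mu$ are symmetric and uniformly bounded. They need not be positive, so many-body forces and internal stresses are allowed. We assume stability, meaning that for some $\kappa>0$ and all displacements of finitely many atoms
\begin{equation}
\B(\bu,\bu)\ge\kappa\|\nabla\bu\|^2 ,
\label{stab}
\end{equation}
where $\|\cdot\|^2$ is the sum of squares over all atoms.

We also require that the solid have a mass density $\rho$ and an elastic tensor $\mathsf C$ in the following static sense. Let $B_R$ be the ball of radius $R$ about a fixed atom. For each uniform displacement gradient $F$ there is a relaxed field $\bw^F_\mu=F\br_\mu+\bxi^F_\mu$ such that, as $R\to\infty$,
\begin{gather}
\sum_{B_R}|\bxi^F|^2=o(R^5),\qquad
\sum_{B_R}|\nabla\bw^F|^2=O(R^3),\nonumber\\
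|\B(\bw^F,\bv)|\le o(R^{3/2})\,\|\nabla\bv\| ,\label{hyp}\\
\frac1{R^3}\sum_\mu\varphi\Big(\frac{\br_\mu}{R}\Big)\,(m_\mu,\sigma^F_\mu)
\to(\rho,\mathsf CF)\int\varphi\,d^3x .\nonumber
\end{gather}
Here $\bv$ is any field that vanishes outside $B_R$, $\varphi$ is any continuous function of compact support, and $\sigma^F_\mu=\sum_\nu(K_\mu\nabla\bw^F)_\nu\otimes(\br_\nu-\br_\mu)$ is the atomic stress. The three lines say that the nonaffine displacement is small on large scales, that $\bw^F$ is essentially in equilibrium, and that mass and stress have averages.

In the appendix we show that Eq.~(\ref{hyp}) holds with probability one in every stable solid that is statistically homogeneous, i.e., stationary and ergodic under translations. This includes all periodic crystals, and disorder of any strength compatible with Eq.~(\ref{stab}). It remains true if masses and force constants are then altered on any set of atoms of zero density, provided the solid stays stable.

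The PDOS of atom $\mu$ along the photon direction $\kh$ is
\begin{equation}
\D_\mu(E)=m_\mu\sum_l|\kh\cdot\bu^l_\mu|^2\,\delta(E-E_l),
\end{equation}
with modes normalized by $\sum_\mu m_\mu|\bu^l_\mu|^2=1$. In the infinite solid it is the corresponding spectral measure. Let $N_\mu(E)$ be its integral from $0$ to $E$. Our first result, proved in the appendix, is that Eqs.~(\ref{stab}) and (\ref{hyp}) imply, for \emph{every} atom,
\begin{gather}
\lim_{E\to0}\frac{3N_\mu(E)}{E^3}=\frac{m_\mu}{2\pi^2\hbar^3\rho\,v_{\kh}^3},
\label{site}\\
\frac1{v_{\kh}^3}=\sum_{s=1}^3\int\frac{d\Omega_q}{4\pi}\,
\frac{(\kh\cdot\hat{\mathbf p}_{\hat{\mathbf q}s})^2}{c_{\hat{\mathbf q}s}^3}.\nonumber
\end{gather}
The velocities $c_{\hat{\mathbf q}s}$ and polarizations $\hat{\mathbf p}_{\hat{\mathbf q}s}$ are those of a continuum with constants $\rho$ and $\mathsf C$. The average of $v_{\kh}^{-3}$ over $\kh$ is $v_D^{-3}$, where $v_D$ is the Debye velocity. Equation~(\ref{site}) is the relation of Ref.~\onlinecite{Hu}, now valid atom by atom, with the relaxed elastic constants and with no assumption about the modes. We write $a$ for its right-hand side with the resonant mass inserted and call $a$ the Debye level.

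For scalar displacements and positive springs, the counterpart of Eq.~(\ref{site}) is the local limit theorem for random walks.~\cite{BH,AT} Its proofs use continuity estimates that fail for general vector problems.~\cite{DeGiorgi} We use instead the compactness method of Avellaneda and Lin.~\cite{AL} Large-scale regularity for random elastic continua was established in Ref.~\onlinecite{GNO}.

Let $\langle\cdot\rangle$ denote the average over resonant nuclei. They may be finite in number. They may also be a nonzero fraction of the atoms of a statistically homogeneous solid, correlated with the structure in any stationary way. In both cases the appendix gives
\begin{equation}
\Big\langle\Big(\frac{3N_\mu(E)}{E^3}-a\Big)^{2}\Big\rangle\to0,\qquad
\langle N_\mu(E)^2\rangle\lesssim E^6 ,
\label{mean}
\end{equation}
where the limit is $E\to0$ and $\lesssim$ means $\le$ up to a constant factor.

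We turn to the measured spectrum $S(E)$, normalized to unit area. Let $T>0$ be the temperature in energy units and $E_R$ the recoil energy. For a harmonic solid,~\cite{SS,SK}
\begin{gather}
\int S(E)\,e^{-E/2T}e^{-iEt}\,dE=\langle f_\mu\,e^{\gamma_\mu(t)}\rangle ,\label{spec}\\
\gamma_\mu(t)=\int g_\mu(E)\,e^{-iEt}\,dE,\quad
g_\mu(E)=\frac{E_R\,\D_\mu(|E|)}{2E\sinh(E/2T)} .\nonumber
\end{gather}
The Lamb-M\"ossbauer factor of nucleus $\mu$ is given by $-\ln f_\mu=\int g_\mu\cosh(E/2T)\,dE$. It is bounded away from zero, uniformly in $\mu$, on any bounded range of temperatures (see the appendix). The factor $e^{-E/2T}$ makes $g_\mu$ even, so $\gamma_\mu$ is real, and
\begin{equation}
|\gamma_\mu(t)|\le\gamma_\mu(0)\le-\ln f_\mu .
\label{gam}
\end{equation}

Put $f=\langle f_\mu\rangle$, $\langle X\rangle_f=\langle f_\mu X_\mu\rangle/f$, and $S_{\rm in}=S-f\delta(E)$. The data provide $\Psi(t)=\langle e^{\gamma_\mu(t)}\rangle_f$, and the Fourier-logarithm method treats $\ln\Psi$ as if it were the function $\gamma$ of a single nucleus. The method is often written without the factor $e^{-E/2T}$. For $f>1/2$ the two versions coincide, because the logarithmic series converges and this factor commutes with convolution. For smaller $f$ we mean the version above.

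To read a Debye level from a function $\gamma$, we average with a normalized Gaussian $G_\epsilon(E)$ of standard deviation $\epsilon$,
\begin{align}
\A[\gamma]&=\frac1{2\pi E_RTZ}\int\gamma(t)\,e^{-\epsilon^2t^2/2}\,dt\nonumber\\
&=\frac1Z\int\frac{\D(|E|)}{E^2}\,W(E)\,dE .
\label{window}
\end{align}
Here $W=G_\epsilon(E)\,(E/2T)/\sinh(E/2T)$ and $Z=\int W\,dE$, which tends to one as $\epsilon\to0$. For a spectrum with a continuous $\D/E^2$, this limit gives the usual intercept.

The weight $W$ decreases with $|E|$ and is concentrated at $|E|\lesssim\min(\epsilon,T)$. Thus $\A$ is a mixture of averages of $\D/E^2$ over intervals $(0,E)$. For $\D=\langle\D_\mu\rangle_f$, Eq.~(\ref{mean}) and an integration by parts show that these averages are bounded and tend to $a$ as $E\to0$, uniformly for bounded $T$. Hence
\begin{equation}
\A[\langle\gamma_\mu\rangle_f]\to a\quad\text{as}\quad\min(\epsilon,T)\to0 .
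\label{true}
\end{equation}
This step needs the atom-by-atom law. The weights $f_\mu$ favor stiff sites, and they drop out because all sites share one Debye level.

Now write $\ln\Psi=\langle\gamma_\mu\rangle_f+J$, where
\begin{equation}
J(t)=\ln\big\langle e^{\gamma_\mu(t)-\langle\gamma_\mu(t)\rangle_f}\big\rangle_f\ge0
\end{equation}
by Jensen's inequality. Equation~(\ref{true}) and monotone convergence give our central result for the apparent Debye level,
\begin{gather}
a_{\rm app}\equiv\lim_{\epsilon\to0}\A[\ln\Psi]=a+\Delta,\nonumber\\
\Delta=\frac1{2\pi E_RT}\int_{-\infty}^{\infty}J(t)\,dt\ge0 ,
\label{main}
\end{gather}
where $\Delta$ may be infinite. The velocity obtained from the standard analysis is therefore
\begin{equation}
v_{\rm app}=v_{\kh}\,(1+\Delta/a)^{-1/3}\le v_{\kh}.
\label{lower}
\end{equation}
Since $J$ is continuous, equality requires $J\equiv0$. It thus holds if and only if all resonant nuclei, apart from a vanishing fraction, have the same $\D_\mu$. Physically, the creation of one phonon and the annihilation of another of nearly equal energy contribute at $E\approx0$. The method estimates this contribution from the average spectrum, and the estimate is too small. The error is of the same order in $E$ as the Debye term, so better resolution or extrapolation cannot remove it.

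A bound in the other direction follows if
\begin{equation}
\D_\mu(E)\le\Lambda\,\langle\D_\mu(E)\rangle_f
\label{dom}
\end{equation}
for all nuclei and energies. In a single crystal this holds with $\Lambda=1/\min_jp_j$, where $p_j$ is the share of site $j$ in the recoil-free absorption. Sites with identical projected spectra count as one.

Let $\tilde S=S_{\rm in}e^{-E/2T}/f$. By Eq.~(\ref{spec}), $\tilde S=\sum_{n\ge1}\langle g_\mu^{*n}\rangle_f/n!$, where $*$ is convolution and every term is nonnegative. For $n\ge2$ we apply Eq.~(\ref{dom}) to one factor and use $n!\ge2(n-1)!$, which gives
\begin{equation}
\sum_{n\ge2}\frac{\langle g_\mu^{*n}\rangle_f}{n!}
\le\frac\Lambda2\,\langle g_\mu\rangle_f*\tilde S
\le\frac\Lambda2\,\tilde S*\tilde S .
\end{equation}
Therefore $\langle g_\mu\rangle_f\ge\tilde S-\frac\Lambda2\tilde S*\tilde S$ at every energy. We average with $G_\epsilon$, let $\epsilon\to0$, and combine the result with Eq.~(\ref{main}) to obtain
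\begin{gather}
a_-\le a\le a_{\rm app},\label{bracket}\\
a_-=\frac1{E_RT}\bigg[\frac{S_{\rm in}(0)}f-\frac\Lambda{2f^2}\int S_{\rm in}(E)S_{\rm in}(-E)\,dE\bigg].\nonumber
\end{gather}
We assume that the integral is finite, and $S_{\rm in}(0)$ means the limit of the Gaussian averages. When $a_->0$, the true velocity lies between $v_{\rm app}$ and $v_{\rm app}(a_{\rm app}/a_-)^{1/3}$. This interval is valid to all multiphonon orders. It requires one spectrum and the number $\Lambda$, and no model of the lattice dynamics.

For a glass no useful $\Lambda$ may exist, but the bias can always be removed by cooling. From $\ln x\le x-1$ and Eq.~(\ref{gam}),
\begin{equation}
J(t)\le\langle e^{\gamma_\mu}-1-\gamma_\mu\rangle_f\le\frac{\langle\gamma_\mu(0)^2\rangle}{2f}.
\end{equation}
Integration by parts, Minkowski's inequality, and Eq.~(\ref{mean}) give
\[
\langle\gamma_\mu(0)^2\rangle^{1/2}\lesssim\int_0^\infty E^3
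\Big|\frac d{dE}\frac1{E\sinh(E/2T)}\Big|\,dE\lesssim T^2 ,
\]
so $J\lesssim T^4$. For $\epsilon\ge T$ we have $Z\gtrsim T/\epsilon$, and hence
\begin{equation}
0\le\A[\ln\Psi]-\A[\langle\gamma_\mu\rangle_f]\lesssim T^2 .
\label{cool}
\end{equation}
By Eq.~(\ref{true}), $\A[\ln\Psi]$ tends to the true level $a$ as $T\to0$ at fixed $\epsilon$.

For a coarse-grained powder, the average $\langle\cdot\rangle$ includes the grain orientation. Equations~(\ref{main}), (\ref{bracket}), and (\ref{cool}) then hold with $a$ replaced by $\langle a(\kh)\rangle_f$. The level $a(\kh)$ is a quadratic form in $\kh$, so it is constant for cubic or isotropic grains, and the bounds apply directly to $v_D$. For lower symmetry and no texture, the ratio of $\langle a(\kh)\rangle_f$ to the level of $v_D$ lies between $f_{\min}/f_{\max}$ and its inverse, the extremes being taken over $\kh$. This additional weighting does not disappear on cooling.

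Equation~(\ref{dom}) is also available for powders. Site $j$ has $\D_j=\kh\cdot\mathsf D_j\kh$ with a nonnegative matrix $\mathsf D_j(E)$. Let $q_j$ be the smallest eigenvalue of the $f_j$-weighted average of $\kh\otimes\kh$ in the frame of the site. Then $\langle\D_\mu\rangle_f\ge p_jq_j\,\mathrm{tr}\,\mathsf D_j\ge p_jq_j\D_j$, and we may take $\Lambda=1/\min_j(p_jq_j)$. For isotropic $f_j$ and no texture, $q_j=1/3$.

Two examples show the size of the effect. At two-phonon order and for classical temperatures, Eq.~(\ref{main}) reads
\begin{equation}
\Delta\simeq E_RT\int_0^\infty\frac{\mathrm{Var}\,\D_\mu(E)}{E^4}\,dE ,
\label{two}
\end{equation}
with the variance taken over nuclei. A strictly harmonic sample thus appears to soften on heating. Take two equally weighted sites whose spectra agree except for a fraction $x$ of the weight, which lies in two disjoint flat bands of width $\delta E$ near $E_0$. Writing $a=3/E_D^3$, we find $\Delta/a\simeq E_RTx^2E_D^3/(6\,\delta E\,E_0^4)$. For $^{57}$Fe at room temperature, the illustrative values $x=1/3$, $E_0=20$\,meV, $\delta E=5$\,meV, and $E_D=40$\,meV give $\Delta/a\approx0.07$. The velocity is then low by about 2\%, which is comparable to the errors quoted in Ref.~\onlinecite{Hu}. As the bands narrow, $\Delta$ approaches the full width of the interval~(\ref{bracket}) at this order, so the coefficient $\Lambda/2$ cannot be reduced in general.

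The second example shows that the bias has no universal bound. Multiply all masses and force constants of a stable host crystal by $n$. In each cell, attach two resonant atoms to host atoms by isotropic springs with different Einstein energies $E_1$ and $E_2$. As $n\to\infty$, the sound velocities tend to those of the host, and $a\to0$. The mass-weighted coupling to the host is $O(n^{-1/2})$, so $\D_j\to\delta(E-E_j)$. Static compliances add in series, so $\int\D_jE^{-2}dE\to E_j^{-2}$, and no weight of $g_j$ escapes to zero energy. Thus $\gamma_j$ tends to a multiple of $\cos E_jt$, and $J$ tends to a nonzero almost periodic function. Fatou's lemma gives $\Delta\to\infty$ and $v_{\rm app}/v_{\kh}\to0$.

In a single crystal, the information is lost in the analysis and is still present in ideal data. The distinct $\gamma_j$ are finitely many entire functions whose differences are not constant. By Borel's theorem,~\cite{Borel} the exponentials of such functions are linearly independent. One exact spectrum therefore determines each $\gamma_j$, and with the density it determines $v_{\kh}$. We have no stable algorithm for this decomposition.

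Our results have limitations. They rely on harmonic dynamics, short-range forces, and Eq.~(\ref{stab}), which excludes marginally stable solids. Equation~(\ref{site}) concerns the integrated PDOS and gives no rate of convergence, so the usual care in extrapolating to zero energy is still needed. The factor $f$ equals the weight of the elastic line when the $\D_\mu$ contain no delta peaks. Strictly localized modes add to that line, and Eqs.~(\ref{main}) and (\ref{bracket}) then refer to the true $f$. The relative addition is the time average of $\Psi-1$, which is $O(T^4)$, so it does not affect the low-temperature limit. Errors of elastic-peak subtraction are not treated, and no measured spectra have been reanalyzed.

We have shown that each atom of a stable harmonic solid with macroscopic elastic constants registers the same sound velocity, and that the standard analysis underestimates this velocity whenever the resonant nuclei are inequivalent. For crystals, Eq.~(\ref{bracket}) bounds the error from data that are already recorded. We expect this to be useful for minerals and alloys with several iron sites, especially at high temperature, where the term $\Delta$ can be mistaken for thermal softening.

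\section*{Appendix}

We prove Eq.~(\ref{site}) for an atom $\mu=0$ placed at the origin. A finite shift of the origin does not affect Eq.~(\ref{hyp}). We then prove Eq.~(\ref{mean}) and verify Eq.~(\ref{hyp}) for statistically homogeneous solids.

Interpolate an atomic field by $\sum_\mu\bu_\mu\zeta_\mu(\br)$. The $\zeta_\mu$ form a partition of unity with bounded gradients, and $\zeta_\mu$ equals one in a fixed small ball about $\br_\mu$ and vanishes beyond the distance $2d$. Sums of $|\bu_\mu|^p$ are then comparable to integrals, and the gradient of the interpolant is bounded by nearby atomic differences. The Poincar\'e and Sobolev inequalities therefore apply to atomic fields on scales large compared with $r_c$.

We say that fields $\bu^R$ tend to $\bu(\bx)$ in a region if their interpolants converge there in mean square as functions of $\bx=\br/R$, and $\sum|\nabla\bu^R|^2=O(R)$ over the region. By Rellich's theorem, this gradient bound together with $\sum|\bu^R|^2=O(R^3)$ yields such a subsequence in any smaller region. The limit has a square-integrable gradient.

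We first identify the limit of the energy by the oscillating test functions of Murat and Tartar.~\cite{MT} For a smooth vector field $\bphi$ with compact support inside the region, define
\begin{equation}
\bphi^R_\mu=\bphi(\bx_\mu)+R^{-1}\sum_{ij}\partial_j\phi_i(\bx_\mu)\,\bxi^{ij}_\mu ,
\end{equation}
where $ij$ stands for $F=\mathbf e_i\otimes\mathbf e_j$. We claim that if $\bu^R$ tends to $\bu$, then
\begin{align}
R^{-1}\B(\bu^R,\bphi^R)&\to\int\nabla\bu:\mathsf C\nabla\bphi\,d^3x,\nonumber\\
R^{-3}(\bu^R,\bphi^R)&\to\rho\int\bu\cdot\bphi\,d^3x ,
\label{limit}
\end{align}
where $(\bu,\bv)=\sum m_\mu\bu_\mu\cdot\bv_\mu$. The second limit follows from Eq.~(\ref{hyp}) on approximating $\bu$ in mean square by continuous fields.

For the first limit, Taylor's theorem gives $\nabla\bphi^R=R^{-1}\sum_{ij}\partial_j\phi_i\nabla\bw^{ij}$ with an error $O(R^{-2})(1+|\bxi_\nu|)$ on the pair $\mu\nu$. The error has squared norm $o(R)$ and does not contribute. For each $ij$, put $\varphi=\partial_j\phi_i$ and use
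\[
\varphi_\mu(\bu^R_\nu-\bu^R_\mu)=(\varphi_\nu\bu^R_\nu-\varphi_\mu\bu^R_\mu)-(\varphi_\nu-\varphi_\mu)\bu^R_\nu .
\]
The first part contributes $R^{-2}\B(\varphi\bu^R,\bw^{ij})$, which is $o(1)$ by Eq.~(\ref{hyp}) because $\|\nabla(\varphi\bu^R)\|=O(R^{1/2})$. The second part contributes $-R^{-3}\sum\bu^R_\mu\cdot\sigma^{ij}_\mu\nabla\varphi(\bx_\mu)+O(1/R)$. The stress is bounded in mean square, so we may again approximate $\bu$ by continuous fields. The sum tends to $-\int\bu\cdot(\mathsf CF)\nabla\varphi$, and an integration by parts proves Eq.~(\ref{limit}).

Taking $\bu^R$ of the same form as $\bphi^R$ shows that the limiting form is symmetric. By Eq.~(\ref{stab}) and lower semicontinuity, it dominates a positive multiple of $\int|\nabla\bphi|^2$. The Christoffel matrix $\Gamma(\mathbf q)$ of $\mathsf C$ is therefore symmetric and positive definite. Its eigenvalues are $\rho c^2_{\hat{\mathbf q}s}q^2$.

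Next we need a local energy inequality. Let $\eta$ be a cutoff that equals one on a neighborhood of $B_{R/2}$, vanishes outside $B_{3R/4}$, and has differences $O(1/R)$. With $\mathbf y_{\mu\nu}=(\eta_\nu-\eta_\mu)\bu_\nu$, on the pair $\mu\nu$ we have
\begin{align*}
\eta_\mu\nabla\bu&=\nabla(\eta\bu)-\mathbf y,\\
\nabla(\eta^2\bu)&=\eta_\mu[\nabla(\eta\bu)+\mathbf y]+(\eta_\nu-\eta_\mu)\mathbf y .
\end{align*}
Since $K_\mu$ is symmetric, the cross terms cancel, and $\B(\eta\bu,\eta\bu)$ differs from $\B(\bu,\eta^2\bu)=\sum\eta^2\bu\cdot\Phi\bu$ by $O(R^{-2}\sum_{B_R}|\bu|^2)$. Stability then gives, for balls with any center and $R\gg r_c$,
\begin{equation}
\sum_{B_{R/2}}|\nabla\bu|^2\lesssim\sum_{B_R}\big(R^{-2}|\bu|^2+R^2|\Phi\bu|^2\big).
\label{cacc}
\end{equation}

We now compare the atom at the origin with its surroundings. Define $\Omega(R)^2=\min_{\mathbf c}R^{-3}\sum_{B_R}|\bu-\mathbf c|^2$. We claim that there are constants $\theta<1$, $R_0$, and $C_0$ such that, for all square-summable $\bu$ and all $R\ge R_0$,
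\begin{equation}
\Omega(\theta R)\le\theta^{3/4}\,\Omega(R)+C_0R^{1/2}\|\Phi\bu\| .
\label{decay}
\end{equation}
Fix $\theta<1/16$ and suppose that no $R_0$ and $C_0$ work. Then there are violating fields $\bu^R$ along a sequence with $R\to\infty$ and $C_0\to\infty$. Subtract constants and rescale so that $\Omega(R)^2=R^{-3}\sum_{B_R}|\bu^R|^2=1$. As $\Omega(\theta R)\le\theta^{-3/2}$, the violation forces $R^{1/2}\|\Phi\bu^R\|\to0$.

By Eq.~(\ref{cacc}), a subsequence tends to some $\bu$ in $|\bx|<1/4$. Also $R^{-1}|\B(\bu^R,\bphi^R)|\lesssim R^{1/2}\|\Phi\bu^R\|\to0$, so Eq.~(\ref{limit}) shows that $\bu$ solves the static equations of the continuum $\mathsf C$. For a constant-coefficient system with positive definite $\Gamma$, the gradient of a solution in $|\bx|<1/8$ is bounded by a constant times its mean-square norm in $|\bx|<1/4$.~\cite{Giaquinta} Hence $\limsup\Omega(\theta R)\le C_1\theta$, with $C_1$ independent of $\theta$. This contradicts $\Omega(\theta R)>\theta^{3/4}$ once $\theta$ is chosen small enough, and Eq.~(\ref{decay}) follows.

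Apply Eq.~(\ref{decay}) at the radii $\theta^{-j}R$ with $j\ge1$. Because $\Omega\to0$ at infinity and $\sum_j\theta^{3j/4-j/2}$ converges, we get $\Omega(R)\lesssim R^{1/2}\|\Phi\bu\|$ for $R\ge R_0$. The means of $\bu$ over two balls with radii in a ratio of at most two differ by at most a constant times $\Omega$ of the larger ball. Moreover, $\bu_0$ differs from the mean over $B_{R_0}$ by at most $R_0^{3/2}\Omega(R_0)$. Summing over dyadic radii gives
\begin{equation}
|\bu_0-\bar\bu_R|\lesssim R^{1/2}\|\Phi\bu\| ,
\label{holder}
\end{equation}
with a constant that may depend on the chosen atom. For $\bar\bu_R$ we may use the mean with weights $m_\mu\varphi(\br_\mu/R)$, where $\varphi\ge0$ is smooth, supported in the unit ball, and of unit integral. This changes the mean by $O(\Omega(R))$.

The operator $H=m^{-1}\Phi$ is self-adjoint for the product $(\cdot,\cdot)$, whose norm we write $\|\cdot\|_m$. Let $P$ project onto frequencies $\omega\le1/L$. Define $\mathbf d$ and $\mathbf d_R$ by $(\mathbf d,\bu)=\kh\cdot\bu_0$ and $(\mathbf d_R,\bu)=\kh\cdot\bar\bu_R$. Then $N_0(\hbar/L)=m_0\|P\mathbf d\|_m^2$. On the range of $P$ we have $\|\Phi\bu\|\lesssim L^{-2}\|\bu\|_m$. For fixed $\lambda>0$ and large $L$, Eq.~(\ref{holder}) therefore gives
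\begin{equation}
L^{3/2}\|P(\mathbf d-\mathbf d_{\lambda L})\|_m\lesssim\lambda^{1/2}.
\label{smear}
\end{equation}

To evaluate $\|P\mathbf d_{\lambda L}\|_m$, let $\mathbf h_\mu=\kh\,\varphi(\br_\mu/\lambda L)$ and $\bu^L=(L^2H+z)^{-1}\mathbf h$ with $z>0$. Taking the product of this equation with $\bu^L$ gives $\|\bu^L\|^2=O(L^3)$ and $\|\nabla\bu^L\|^2=O(L)$. By Eq.~(\ref{limit}), every limit solves the continuum equation, whose symbol is $\Gamma(\mathbf q)/\rho+z$. Its square-integrable solution is unique, so $L^{-3}(\mathbf h,\bu^L)$ tends to the continuum value for every $z>0$.

These products are Stieltjes transforms of bounded positive measures. The limiting measure has no point masses, so the distribution functions converge. Since $\mathbf d_{\lambda L}=\mathbf h\,[1+o(1)]/\rho\lambda^3L^3$, we find
\[
L^3\|P\mathbf d_{\lambda L}\|_m^2\to\frac1\rho\sum_s\!\int\limits_{c_{\hat{\mathbf q}s}q\le1}\!\!
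\frac{d^3q}{(2\pi)^3}|\hat\varphi(\lambda\mathbf q)|^2(\kh\cdot\hat{\mathbf p}_{\hat{\mathbf q}s})^2 ,
\]
where $\hat\varphi$ is the Fourier transform of $\varphi$. As $\lambda\to0$, the right-hand side tends to $1/(6\pi^2\rho v_{\kh}^3)$. Together with Eq.~(\ref{smear}), this proves Eq.~(\ref{site}).

For finitely many nuclei, Eq.~(\ref{mean}) follows at once. For a nonzero concentration, we must exclude a contribution from rare soft sites. Let $\bu^l$ be an orthonormal basis of the range of $P$, and collect its values in $U_\mu=(\bu^l_\mu)_l$. Then
\[
N_\mu(\hbar/L)\lesssim|U_\mu|^2\lesssim1,\qquad
|(\Phi U)_\mu|\lesssim L^{-2}|U_\mu| .
\]
The second bound holds because $H$ commutes with $P$ and $HP$ has norm at most $L^{-2}$. Let $\Sigma<\infty$ be the supremum of $\sum|U_\mu|^2$ over all balls of radius $L$. Equation~(\ref{cacc}), summed over $l$, gives $\sum|\nabla U|^2\lesssim\Sigma/L^2$ on any ball of radius $3L$.

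Cover a ball of radius $L$ by $O(\lambda^{-3})$ balls of radius $\lambda L$ with bounded overlap. By Bessel's inequality, the mean of $U$ over each has squared length $\lesssim(\lambda L)^{-3}$. Poincar\'e's inequality then gives $\Sigma\lesssim\lambda^{-3}+\lambda^2\Sigma$. Choosing $\lambda$ small and fixed, we get $\Sigma\lesssim1$ for all large $L$.

Sobolev's inequality for $|U|$ now yields $\sum|U_\mu|^6\lesssim L^{-6}$ on every ball of radius $L$. The spatial average of $N_\mu(E)^3$ is thus $\lesssim E^9$, a bound that is trivial when $E$ is not small. The same holds for any subset of atoms of nonzero concentration. A bounded third moment turns the almost sure limit~(\ref{site}) into a mean-square limit, which proves Eq.~(\ref{mean}).

The same inequality of Sobolev, with Eq.~(\ref{stab}), gives $|\bu_\mu|^2\lesssim\B(\bu,\bu)$. The static compliance of an atom, which is proportional to $\int\D_\mu E^{-2}dE$, is therefore bounded uniformly in $\mu$. Since $\coth x\le1+1/x$, so is $-\ln f_\mu$.

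It remains to verify Eq.~(\ref{hyp}) for a statistically homogeneous solid. We follow the classical construction of correctors~\cite{Kozlov,PV} and denote the average over all atoms by a bar. Let $\bv$ be a bounded stationary field. Applying Eq.~(\ref{stab}) to $\varphi(\br/R)\bv$ and using the ergodic theorem gives $\overline{\nabla\bv\cdot K\nabla\bv}\ge\kappa\overline{|\nabla\bv|^2}$. By the Lax-Milgram lemma, the mean-square closure of these gradients contains an element $\nabla\bxi^F$, linear in $F$, with $\overline{\nabla\bv\cdot K\nabla\bw^F}=0$ for all such $\bv$. Its sums around closed loops vanish, so it is the gradient of a field $\bxi^F$. By stationarity $\overline{\bv\cdot\Phi\bw^F}=0$, and since $\Phi\bw^F$ is itself stationary, it vanishes.

The ergodic theorem gives the last line of Eq.~(\ref{hyp}) and the bound on $\nabla\bw^F$. With Poincar\'e's inequality it also gives
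\[
\limsup_{R\to\infty}\,R^{-5}\min_{\mathbf c}\sum_{B_R}|\bxi^F-\mathbf c|^2\lesssim\overline{|\nabla(\bxi^F-\bv)|^2},
\]
and the right-hand side can be made arbitrarily small. Comparing means over dyadic balls shows that the minimizing $\mathbf c$ is $o(R)$, which completes the first line.

Finally, truncation of $|\nabla\bw^F|^2$ and the ergodic theorem show that any set of atoms of zero density contributes $o(R^3)$ to $\sum_{B_R}|\nabla\bw^F|^2$. Bounded changes of $K_\mu$ and $m_\mu$ on such a set therefore preserve Eq.~(\ref{hyp}), with the same $\rho$ and $\mathsf C$.

\begin{thebibliography}{99}
\bibitem{Seto} M. Seto \emph{et al.}, Phys. Rev. Lett. \textbf{74}, 3828 (1995).
\bibitem{Sturhahn95} W. Sturhahn \emph{et al.}, Phys. Rev. Lett. \textbf{74}, 3832 (1995).
\bibitem{JS} D. W. Johnson and J. C. H. Spence, J. Phys. D \textbf{7}, 771 (1974).
\bibitem{KCR} V. G. Kohn, A. I. Chumakov, and R. R\"uffer, Phys. Rev. B \textbf{58}, 8437 (1998).
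\bibitem{PHOENIX} W. Sturhahn, Hyperfine Interact. \textbf{125}, 149 (2000).
\bibitem{Hu} M. Y. Hu, W. Sturhahn, T. S. Toellner, P. D. Mannheim, D. E. Brown, J. Zhao, and E. E. Alp, Phys. Rev. B \textbf{67}, 094304 (2003).
\bibitem{Achterhold} K. Achterhold \emph{et al.}, Phys. Rev. E \textbf{65}, 051916 (2002).
\bibitem{SJ} W. Sturhahn and J. M. Jackson, Geol. Soc. Am. Spec. Pap. \textbf{421}, 157 (2007).
\bibitem{SciPhon} N. Dauphas \emph{et al.}, J. Synchrotron Rad. \textbf{25}, 1581 (2018).
\bibitem{Morrison} R. A. Morrison \emph{et al.}, Phys. Earth Planet. Inter. \textbf{294}, 106268 (2019).
\bibitem{Bosak} A. Bosak \emph{et al.}, Phys. Earth Planet. Inter. \textbf{260}, 14 (2016).
\bibitem{Buchen} J. Buchen, W. Sturhahn, T. Ishii, and J. M. Jackson, Eur. J. Mineral. \textbf{33}, 485 (2021).
\bibitem{LM} A. Lema\^itre and C. Maloney, J. Stat. Phys. \textbf{123}, 415 (2006).
\bibitem{Rykov} A. I. Rykov, EPL \textbf{85}, 16003 (2009).
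\bibitem{Zorn} R. Zorn, Phys. Rev. B \textbf{55}, 6249 (1997).
\bibitem{BH} M. T. Barlow and B. M. Hambly, Electron. J. Probab. \textbf{14}, 1 (2009).
\bibitem{AT} S. Andres and P. A. Taylor, arXiv:1907.05311.
\bibitem{DeGiorgi} E. De Giorgi, Boll. Un. Mat. Ital. (4) \textbf{1}, 135 (1968).
\bibitem{AL} M. Avellaneda and F.-H. Lin, Commun. Pure Appl. Math. \textbf{40}, 803 (1987).
\bibitem{GNO} A. Gloria, S. Neukamm, and F. Otto, Milan J. Math. \textbf{88}, 99 (2020); arXiv:1409.2678.
\bibitem{SS} K. S. Singwi and A. Sj\"olander, Phys. Rev. \textbf{120}, 1093 (1960).
\bibitem{SK} W. Sturhahn and V. G. Kohn, Hyperfine Interact. \textbf{123/124}, 367 (1999).
\bibitem{Borel} \'E. Borel, Acta Math. \textbf{20}, 357 (1897).
\bibitem{MT} F. Murat and L. Tartar, in \emph{Topics in the Mathematical Modelling of Composite Materials} (Birkh\"auser, Boston, 1997), p.~21.
\bibitem{Giaquinta} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems} (Princeton University Press, Princeton, 1983), Chap.~III.
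\bibitem{Kozlov} S. M. Kozlov, Math. USSR Sb. \textbf{37}, 167 (1980).
\bibitem{PV} G. C. Papanicolaou and S. R. S. Varadhan, in \emph{Random Fields} (North-Holland, Amsterdam, 1981), p.~835.
\end{thebibliography}

\end{document}
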